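\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,bm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\allowdisplaybreaks

\title[Homogenization at arbitrary interaction strength]{Homogenization of fully-coupled McKean-Vlasov SDEs with common noise at arbitrary interaction strength}
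\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study slow-fast McKean-Vlasov SDEs on tori in which the drift of the fast motion depends on the joint law of the slow and the fast component. For strong interactions the fast motion undergoes phase transitions, and homogenization can fail. We prove that an arbitrarily weak common noise acting in the directions of the interaction restores it, with the optimal weak rate $\eps$. No smallness, convexity or stability condition is placed on the interaction, and the limit may be degenerate. For the system of $N$ particles we give a joint error bound, identify an additional drift when $N\eps$ is of order one, and show that the mean-field and homogenization limits commute whenever the particle system is centered. The proof rests on the solvability, in smooth functions, of a second order Poisson equation on the space of probability measures.
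\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\eps\to0$ of the slow-fast system of conditional McKean-Vlasov SDEs
\begin{equation}\label{eq:system}
\begin{split}
dX^\eps_t&=\Big[\frac1\eps b+c\Big](U^\eps_t,m^\eps_t)\,dt+\sigma(U^\eps_t,m^\eps_t)\,dB_t+\sigma^0(U^\eps_t,m^\eps_t)\,dW_t,\\
dY^\eps_t&=\Big[\frac1{\eps^2} f+\frac1\eps g\Big](U^\eps_t,m^\eps_t)\,dt+\frac1\eps\tau(U^\eps_t,\mu^\eps_t)\,dB_t+\frac1\eps\tau^0(U^\eps_t,\mu^\eps_t)\,dW_t,
\end{split}
\end{equation}
where
\[
U^\eps_t=(X^\eps_t,Y^\eps_t)\in E:=\T^d\times\T^n,\qquad m^\eps_t=\Law(U^\eps_t\,|\,W),\qquad \mu^\eps_t=\Law(X^\eps_t\,|\,W).
\]
Here $\T=\R/2\pi\mathbb Z$. The individual noise $B$ is a finite dimensional Brownian motion, and the common noise $W$ is a finite or infinite sequence of Brownian motions. The initial condition has an arbitrary law $m_0\in\mc P(E)$, and $U^\eps_0,B,W$ are independent. We also consider the particle system $(U^{\eps,i})_{i\le N}$. Each particle has its own independent copy of $(U_0^\eps,B)$, all share $W$, and $m^\eps_t,\mu^\eps_t$ are replaced by the empirical measures $m^{\eps,N}_t,\mu^{\eps,N}_t$.

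For coefficients that do not depend on a law, the diffusion approximation of fully-coupled systems is developed in \cite{PSV,PV}, with rates in \cite{RX}. For McKean-Vlasov SDEs that depend on the law of the \emph{slow} component, averaging was proved in \cite{RSX}. Bezemek and Spiliopoulos \cite{BS} then obtained homogenization with weak rate $\eps$ in the fully-coupled case; see also \cite{HLS}. They close their paper by asking for a theory in which the coefficients depend on the law of the \emph{fast} component, and they point out that the cell problem then becomes an equation on Wasserstein space.

Such results have since been obtained by Li, Wu and Xie \cite{LWX} and by Hou, Li and Xie \cite{HLX}; see also \cite{XLLM,HHLY,AO}. To our knowledge, the available general theorems use dissipativity conditions under which the dependence on the fast law is dominated and the frozen equation has a single attracting equilibrium. Some restriction is unavoidable. With a strong interaction the frozen equation can have many equilibria, and the slow law can fail to converge (Example \ref{ex:vicsek}). Delgadino, Gvalani and Pavliotis \cite{DGP} showed that, even for gradient systems, a phase transition can prevent the limits $N\to\infty$ and $\eps\to0$ from commuting. The kinetic case is treated in \cite{GPSV}.

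We show that no restriction on the size of the interaction is needed once there is a common noise, however weak, in the directions in which the interaction acts. The condition is
\begin{equation}\label{eq:range}
f(u,m)=f_0(u,\mu)+\tau^0(u,\mu)h(m)
\end{equation}
for some smooth $f_0$ and $h$. Here and below $u=(x,y)$, and $\mu$ is the slow marginal of $m$. Every smooth $f$ satisfies \eqref{eq:range} for a suitable smooth noise of arbitrarily small amplitude (Remark \ref{rem:range}).

To describe the limit, freeze the slow variables. Given $m\in\mc P(E)$ and tagged points $u_i=(x_i,y_i)$, $1\le i\le r$, let $(x_0,y_0)$ be random with law $m$, and solve
\begin{equation}\label{eq:frozen}
dY^i_t=f(x_i,Y^i_t,m_t)\,dt+\tau(x_i,Y^i_t,\mu)\,dB^i_t+\tau^0(x_i,Y^i_t,\mu)\,dW_t,\qquad Y^i_0=y_i,\quad 0\le i\le r,
\end{equation}
with $m_t=\Law((x_0,Y^0_t)\,|\,W)$. Let $P_t$ be the semigroup of the Markov process $((x_i,Y^i_t)_{1\le i\le r},m_t)$. We will prove that, for smooth $F(u_1,\dots,u_r,m)$, the limit
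\[
\overline F(x_1,\dots,x_r,\mu)=\lim_{t\to\infty}P_tF(u_1,\dots,u_r,m)
\]
exists, depends only on the slow data, and is smooth.

Next we write down the generator. Stacking the slow and the fast components, put
\[
\mathsf b=\binom{\eps^{-1}b+c}{\eps^{-2}f+\eps^{-1}g},\quad
\mathsf a=\frac12\binom{\sigma}{\eps^{-1}\tau}\binom{\sigma}{\eps^{-1}\tau}^{\!\top},\quad
\mathsf k(u,v)=\frac12\binom{\sigma^0(u)}{\eps^{-1}\tau^0(u)}\binom{\sigma^0(v)}{\eps^{-1}\tau^0(v)}^{\!\top},
\]
where the measure argument is suppressed. With $\partial_i=\partial_{u_i}$ and $\partial_m$ the Lions derivative, set
\begin{align*}
\mc GF={}&\sum_i\big[\mathsf b(u_i)\cdot\partial_iF+\mathsf a(u_i):\partial_i^2F\big]+\sum_{i,j}\mathsf k(u_i,u_j):\partial_i\partial_jF\\
&+\int\Big[\mathsf b(v)\cdot\partial_mF[v]+\big(\mathsf a(v)+\mathsf k(v,v)\big):\partial_v\partial_mF[v]+2\sum_i\mathsf k(u_i,v):\partial_i\partial_mF[v]\Big]m(dv)\\
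&+\iint\mathsf k(v,v'):\partial_m^2F[v,v']\,m(dv)m(dv'),\\
\mc RF={}&2\sum_i\mathsf a(u_i):(\partial_i\partial_mF)[u_i]+\int\mathsf a(v):\partial_m^2F[v,v]\,m(dv).
\end{align*}
The operator $\mc G$ generates $r$ tagged copies of \eqref{eq:system} together with $m^\eps_t$, and $N^{-1}\mc R$ is the correction for $N$ particles. Collecting powers of $\eps$, we write
\[
\mc G=\eps^{-2}\mc G_0+\eps^{-1}\mc G_1+\mc G_2,\qquad \mc R=\eps^{-2}\mc R_0+\eps^{-1}\mc R_1+\mc R_2 .
\]
Thus $\mc G_0$ is the generator of $P_t$. Under the centering condition $\bar b=0$, let $\Phi(u,m)$ solve the cell problem
\begin{equation}\label{eq:cell}
\mc G_0\Phi=-b,\qquad\overline\Phi=0 .
\end{equation}
Denoting by $\partial^y_m$ the fast component of the Lions derivative, define
\begin{equation}\label{eq:coeff}
\begin{gathered}
\gamma=c+\mc G_1\Phi,\qquad\gamma^\sharp=\mc R_0\Phi,\\
s=\sigma+\partial_y\Phi\,\tau,\qquad s^0=\sigma^0+\partial_y\Phi\,\tau^0+\int\partial^y_m\Phi[v]\,\tau^0(v,\mu)\,m(dv),\\
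K(x,x',\mu)=\overline{s^0(u,m)s^0(u',m)^\top},\qquad A(x,\mu)=\overline{ss^\top+s^0(s^0)^\top}(x,\mu)-K(x,x,\mu).
\end{gathered}
\end{equation}
The homogenized equation is
\begin{equation}\label{eq:limit}
dX_t=\bar\gamma(X_t,\mu_t)\,dt+A^{1/2}(X_t,\mu_t)\,d\tilde B_t+\Sigma(X_t,\mu_t)\,d\tilde W_t,\qquad\mu_t=\Law(X_t\,|\,\tilde W).
\end{equation}
Here $\mu_0$ is the slow marginal of $m_0$, the Brownian motion $\tilde B$ is $d$-dimensional, $\tilde W$ is an independent cylindrical one, and $\Sigma(x,\mu)\Sigma(x',\mu)^\top=K(x,x',\mu)$.

\begin{remark}\label{rem:psd}
Start a tagged particle in \eqref{eq:frozen} at $(x,0)$, and let $\Sigma_t(x)=\E[s^0(x,Y_t,m_t)\,|\,W]$. Tagged particles are independent given $W$, so $K(x,x',\mu)=\lim_t\E[\Sigma_t(x)\Sigma_t(x')^\top]$. Hence $K$ is a positive semi-definite kernel, and $A\ge0$ by Jensen's inequality. Lemma \ref{lem:root} provides Lipschitz square roots, so \eqref{eq:limit} is well posed.
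\end{remark}

Our main result, Theorem \ref{thm:main}, states that $\mu^\eps_t$ converges in law to $\mu_t$ at the optimal rate $\eps$, uniformly in the initial law. Theorem \ref{thm:particles} treats $N$ and $\eps$ jointly. Theorem \ref{thm:poisson} solves the Poisson equation on the space of measures.

There are two main difficulties. The first is the cell problem. That noise can restore uniqueness of the invariant measure of a McKean-Vlasov equation is known in several settings \cite{ABKO,Mai,DTM}. Our proof of mixing follows the asymptotic coupling method \cite{HMS}, together with reflection coupling \cite{LR,PW}. Homogenization requires more, since $\Phi$ must be differentiated several times in the slow marginal. This marginal is conserved by the frozen process, so perturbations of it never decay. We show that all derivatives of $P_tF$ grow at most polynomially in $t$, even if the equation is unstable for a fixed noise path. Interpolation then turns mixing into exponential convergence of all derivatives. For first order response of ergodic SPDEs to a parameter, see \cite{HM}.

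The second difficulty is the limit equation. As in \cite{RX,BS}, we test the system against a solution of the limiting Cauchy problem. However, the common noise in \eqref{eq:limit} is infinite dimensional and may be degenerate. We only know that its covariance is smooth, and not its square root, so results such as \cite{CST} do not apply. We prove instead a version of Oleinik's estimate \cite[Section 3.2]{SV} that is uniform in the number of particles. The argument is in the spirit of Krylov's quasiderivatives \cite{Kr}.

Section \ref{sec:notation} fixes notation and assumptions, and Section \ref{sec:results} states the results and gives examples. Section \ref{sec:ergodic} studies the frozen process and Section \ref{sec:cauchy} the Cauchy problem. The convergence theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:conclusion} lists what remains open. Appendix \ref{app:poisson} treats the Poisson equation for $N$ particles, and Appendix \ref{app:calculus} contains the calculus on measures that we use.

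\section{Notation and Assumptions}\label{sec:notation}

We give $\mc P(E)$ the weak topology. We write $\mathbb W_2$ for the Wasserstein distance and $\|\cdot\|_\TV$ for the total variation norm. For $\bm u\in E^N$, the empirical measures of $\bm u$ and of its slow part $\bm x$ are $m^N$ and $\mu^N$. For a vector $v=(v_1,\dots,v_N)$ with one block per particle, we put
\[
|v|_p=\Big(\frac1N\sum_{i=1}^N|v_i|^p\Big)^{1/p}.
\]
The constants $C,\lambda>0$ may change from line to line. They never depend on $\eps\in(0,1]$, on $N$, or on initial conditions.

\begin{defi}\label{def:smooth}
Let $F(z,m)$ be a function of a point $z$ in a torus and of $m\in\mc P(E)$, with values in a separable Hilbert space. Its linear functional derivative is defined by
\[
F(z,m')-F(z,m)=\int_0^1\!\!\int\delta F(z,m+\alpha(m'-m);v)\,(m'-m)(dv)\,d\alpha,\qquad\delta F(z,m;0)=0 .
\]
We call $F$ \textbf{smooth} if all iterates $\delta^jF(z,m;v_1,\dots,v_j)$ exist and have jointly continuous derivatives of every order in $(z,v_1,\dots,v_j)$. The norm $\|F\|_k$ is the largest supremum norm of these functions with $j\le k$ and at most $k$ spatial derivatives.
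\end{defi}

The Lions derivative is $\partial_mF[v]=\partial_v\delta F(\cdot\,;v)$. The same definitions apply on $\mc P(\T^d)$. We regard the rows of $\sigma^0$ and $\tau^0$ as elements of $\ell^2$. Our assumptions are the following.

\begin{enumerate}[label=A\arabic*)]
\item\label{A1} The coefficients $b,c,f,g,\sigma,\sigma^0,\tau,\tau^0$ are smooth.
\item\label{A2} There is $a_0>0$ such that $\tau\tau^\top\ge2a_0I$.
\item\label{A3} Equation \eqref{eq:range} holds with $f_0$ and $h:\mc P(E)\to\ell^2$ smooth.
\item\label{A4} The centering condition $\bar b(x,\mu)=0$ holds for all $x$ and $\mu$.
\end{enumerate}

\begin{remark}\label{rem:wellposed}
Smooth functions are Lipschitz in space and in $\mathbb W_2$. Therefore \eqref{eq:system} and \eqref{eq:frozen} have unique strong solutions, and for fixed $\eps$ we have $m^{\eps,N}_t\to m^\eps_t$ in probability as $N\to\infty$. See \cite{KX} and \cite[Vol.~II, Section 2.1]{CD}.
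\end{remark}

\begin{remark}\label{rem:range}
Assumption \ref{A3} remains true when $\tau^0$ is multiplied by any $\varrho>0$. It also does not restrict $f$. Indeed, expand a smooth $f$ in the real trigonometric basis of $L^2(E;\R^n)$, as $f(u,m)=\sum_{\ell\ge1}\hat f_\ell(m)e_\ell(u)$. For each $k$, the sequence $\|\hat f_\ell\|_k$ decreases faster than any power of $\ell$. If $c_k>0$ tends to zero fast enough, the same is true of $q_\ell=(\sum_kc_k\|\hat f_\ell\|_k)^{1/2}$. Then \ref{A3} holds with
\[
\tau^0dW=\varrho\sum_\ell q_\ell e_\ell(u)\,dW^\ell,\qquad h_\ell=\frac{\hat f_\ell}{\varrho q_\ell},\qquad f_0=0,
\]
because $\|h_\ell\|_k\le q_\ell/(\varrho c_k)$. Modes with $q_\ell=0$ are omitted, so an interaction with finitely many modes needs only finitely many common Brownian motions.

If $f$ depends on $m$ only through $\mu$, we can take $h=0$, and no common noise is required. This includes the setting of \cite{BS}, for smooth periodic coefficients.
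\end{remark}

\section{Main Results and Examples}\label{sec:results}

\begin{theo}\label{thm:main}
Assume \ref{A1}--\ref{A4}. For each $T>0$ there is $C(T)$ such that, for every smooth $G:\mc P(\T^d)\to\R$, every $m_0\in\mc P(E)$ and every $\eps\in(0,1]$,
\[
\sup_{t\le T}\big|\E G(\mu^\eps_t)-\E G(\mu_t)\big|\le C(T)\,\eps\,\|G\|_4 .
\]
\end{theo}

The proof is given in Section \ref{sec:proof}. Note that the limit does not depend on the initial law of the fast variable.

\begin{corollary}
Under the same assumptions, $\sup_{t\le T}|\E\phi(X^\eps_t)-\E\phi(X_t)|\le C(T)\,\eps\,\|\phi\|_{C^4}$ for all $\phi\in C^4(\T^d)$.
\end{corollary}
\begin{proof}
Take $G(\mu)=\int\phi\,d\mu$ for smooth $\phi$, and then approximate.
\end{proof}

We turn to the particle system. Write its generator as $\eps^{-2}\mc G^N_0+\eps^{-1}\mc G^N_1+\mc G^N_2$. For fixed $\bm x$, the operator $\mc G_0^N$ is elliptic on $(\T^n)^N$ and has a unique invariant law $\pi^N_{\bm x}$. The failure of centering for $N$ particles is measured by
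\[
\bar b^N_i(\bm x)=\int b(u_i,m^N)\,\pi^N_{\bm x}(d\bm y),\qquad\Delta_N=\sup_{i,\bm x}|\bar b^N_i(\bm x)| .
\]
For $\vartheta\ge0$, let $\mu^\vartheta_t$ be the conditional law in \eqref{eq:limit} when $\bar\gamma$ is replaced by $\bar\gamma+\vartheta\,\overline{\gamma^\sharp}$.

\begin{theo}\label{thm:particles}
Assume \ref{A1}--\ref{A4}, and let $G$ be smooth.
\begin{enumerate}[label=(\roman*)]
\item We have $\Delta_N\le C/N$, and for all $N\ge1$ and $\eps\in(0,1]$,
\[
\sup_{t\le T}\big|\E G(\mu^{\eps,N}_t)-\E G(\mu_t)\big|\le C(T)\Big(\eps+\frac1{\sqrt N}+\frac{\Delta_N}{\eps}\Big)\|G\|_4 .
\]
In particular, the error is always $O(\eps+1/(N\eps))$. If $\Delta_N=0$ for all $N$, for instance if $b=0$, then convergence holds along every sequence with $N\to\infty$ and $\eps\to0$.
\item If $\vartheta=1/(N\eps)\le\vartheta_0$, then
\[
\sup_{t\le T}\big|\E G(\mu^{\eps,N}_t)-\E G(\mu^\vartheta_t)\big|\le C(T,\vartheta_0)\Big(\eps+\frac1{\sqrt N}\Big)\|G\|_4 .
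\]
\end{enumerate}
\end{theo}

This is also proved in Section \ref{sec:proof}. Both theorems depend on the next one, which is proved in Section \ref{sec:ergodic}. It shows in particular that all the functions in \eqref{eq:coeff} are well defined and smooth.

\begin{theo}\label{thm:poisson}
Assume \ref{A1}--\ref{A3} and fix $r\ge0$. For each $(x_1,\dots,x_r,\mu)$, the frozen process has exactly one invariant law with these slow data. If $F(u_1,\dots,u_r,m)$ is smooth, its mean $\overline F(x_1,\dots,x_r,\mu)$ under this law is smooth. For every $k$ there are $k',C,\lambda$ such that
\[
\|P_tF-\overline F\|_k\le Ce^{-\lambda t}\|F\|_{k'} .
\]
The function $\Xi=\int_0^\infty(P_tF-\overline F)\,dt$ is the unique smooth solution of
\begin{equation}\label{eq:poisson}
\mc G_0\Xi=-(F-\overline F),\qquad\overline\Xi=0 .
\end{equation}
\end{theo}

\begin{remark}\label{rem:sharp}
Neither term in the bound $\eps+1/(N\eps)$ can be improved. Take $d=n=1$ and $\tau=\sqrt2$, and let all other coefficients except $b$ vanish.

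First let $b=\cos y$ and $U_0=(0,0)$. The limit is a centered Brownian motion, so $\E\sin X_t=0$. On the other hand, $\E\sin X^\eps_{\eps^2}=(1-e^{-1})\eps+O(\eps^3)$.

Next let $b=|\int e^{iy'}m(du')|^2$. Then $P_tb=e^{-2t}b$, so $\Phi=b/2$ and $\gamma^\sharp=1$, while $\bar\gamma,A,K$ vanish. The solution of \eqref{eq:limit} is at rest, whereas $\mu^\vartheta_t$ travels at speed $\vartheta=1/(N\eps)$.
\end{remark}

\subsection{Examples: Two Models with Phase Transitions}
In both examples $\Delta_N=0$ by symmetry. This implies \ref{A4}, by \eqref{eq:piN} below.

\begin{example}\label{ex:vicsek}
Consider self-propelled particles on $\T^2$ with aligning headings, as in the Vicsek model:
\begin{align*}
dX_t&=\frac1\eps(\cos Y_t,\sin Y_t)\,dt,\\
dY_t&=\frac\kappa{\eps^2}\int J(X_t-x')\sin(y'-Y_t)\,m_t(du')\,dt+\frac{\sqrt2}\eps\,dB_t\\
&\quad+\frac\varrho\eps\sum_\ell q_\ell e_\ell(X_t)\big(\cos Y_t\,dW^{\ell,1}_t+\sin Y_t\,dW^{\ell,2}_t\big).
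\end{align*}
Here $J$ is smooth, $(e_\ell)$ is the real trigonometric basis on $\T^2$, and $q_\ell$ is chosen as in Remark \ref{rem:range}. The last term is a random external aligning field. Rotating all headings by the same angle preserves $\mc G_0^N$. So each heading is uniform under $\pi^N_{\bm x}$, and $\Delta_N=0$. For every $\kappa\in\R$ and every $\varrho>0$, the model therefore has a diffusion limit, with error $O(\eps+N^{-1/2})$.

For $\varrho=0$ this is false. Let $J=1$ and $\kappa>2$. The heading equation then has a stationary law proportional to $\exp(\kappa\omega\cos y)$, under which $\cos y$ has mean $\omega>0$. Start $Y$ from this law and $X$ from $0$. By the central limit theorem for elliptic diffusions on the circle, there is $D\ge0$ such that
\[
\int e^{ix_1}\mu^\eps_t(dx)=e^{i\omega t/\eps}\big(e^{-Dt}+o(1)\big).
\]
Thus $\mu^\eps_t$ has no limit for any $t>0$.
\end{example}

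\begin{example}
Let $V_1,V_2$ be smooth, even and periodic, and let $\beta>0$. Consider
\[
dZ^i=-\nabla V_1(Z^i)\,dt-\frac1N\sum_j\nabla V_2(Z^i-Z^j)\,dt+\sqrt{2/\beta}\,dB^i+\varrho\sum_\ell q_\ell e_\ell(Z^i)\,dW^\ell,
\]
with the noise of Remark \ref{rem:range}. For $\varrho=0$ this is the model of \cite{DGP}. The variables $X^i_t=\eps Z^i_{t/\eps^2}$ and $Y^i_t=Z^i_{t/\eps^2}$, taken modulo $2\pi$, form a system of our type with $b=f$, $\sigma=\tau$ and $\sigma^0=\tau^0$. Each $e_\ell$ is even or odd, so the map $\bm y\mapsto-\bm y$ preserves $\mc G^N_0$. It changes the sign of $b$, so $\Delta_N=0$. Hence, for every $\varrho>0$, the diffusive and mean-field limits commute at all temperatures.
\end{example}

\section{Ergodic-Type Theorems for the Frozen Process}\label{sec:ergodic}

In this section we assume \ref{A1}--\ref{A3}. The law of the frozen process depends on $\tau$ only through $\tau\tau^\top$. We may therefore suppose here that $\tau=(\sqrt{a_0}\,I,\tilde\tau)$, where $\tilde\tau=(\tau\tau^\top-a_0I)^{1/2}$ is smooth.

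We first move the interaction into a change of measure. Consider the ordinary SDE with parameters $(x,\mu)$,
\begin{equation}\label{eq:linear}
dY_t=f_0(x,Y_t,\mu)\,dt+\tau(x,Y_t,\mu)\,dB_t+\tau^0(x,Y_t,\mu)\,dW_t .
\end{equation}
Let $p_{t,t'}(x,\mu;y,\cdot)$ be the law, given $W$, at time $t'$ of the solution that starts from $y$ at time $t$. These random Markov kernels satisfy the Chapman-Kolmogorov equation, and $p_{t,t'}$ depends only on the increments of $W$ on $[t,t']$. For $\nu\in\mc P(E)$ put
\[
S_t\nu=\int\delta_x\otimes p_{0,t}(x,\mu;y,\cdot)\,\nu(dx,dy),
\]
and let
\[
Z_t(m)=\exp\Big(\int_0^th(S_{t'}m)\cdot dW_{t'}-\frac12\int_0^t|h(S_{t'}m)|^2dt'\Big).
\]
In these formulas $\mu$ is always the slow marginal of $m$. Let $\Prob^m$ be the measure with density $Z_t(m)$ up to time $t$, and let $\E^m$ be its expectation. We claim that
\begin{equation}\label{eq:girsanov}
P_tF(\bm u,m)=\E^m[F_t(\bm u,m)],\qquad F_t(\bm u,m):=\int F(v_1,\dots,v_r,S_tm)\prod_{i=1}^r(S_t\delta_{u_i})(dv_i).
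\end{equation}
Indeed, by \eqref{eq:range}, each $Y^i$ in \eqref{eq:frozen} solves \eqref{eq:linear} with $W$ replaced by $\hat W=W+\int h(m_t)dt$. The process $\hat W$ is a functional of $W$, and so it is independent of the $B^i$ and of the initial data. Thus $m_t=S_tm$, where $S_t$ is evaluated at $\hat W$, and likewise for the tagged particles. Since $h$ is bounded, Girsanov's theorem gives \eqref{eq:girsanov}.

\begin{lemma}\label{lem:meet}
Fix $x,\mu,y,y'$, and let $h_t$ be progressively measurable with $|h_t|\le\|h\|_0$. Let $Y$ solve \eqref{eq:linear} from $y$, with $dW_t$ replaced by $dW_t+h_tdt$. There is an adapted process $O_t$ of orthogonal matrices with the following property. If $Y'$ solves the same equation from $y'$, with $B$ replaced by $B'=\int O\,dB$, then
\[
\Prob(Y_t\ne Y'_t)\le Ce^{-\lambda t}.
\]
The constants do not depend on $x,\mu,y,y'$ or $(h_t)$.
\end{lemma}
\begin{proof}
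At each integer time, lift the two points to $\R^n$ at distance at most $\pi\sqrt n$. Until they meet, reflect the first $n$ components of $dB$ in the hyperplane orthogonal to $Y-Y'$, and keep the other components. After they meet, take $O=I$.

Let $R=|Y-Y'|$. The reflected noise acts on $Y-Y'$ only in the radial direction. The coefficients of the remaining noises in $Y-Y'$ are $O(R\wedge1)$. By It\^o's formula, before the meeting time $R$ has bounded drift and $4a_0\le d\langle R\rangle/dt\le C$. Remove the drift by Girsanov's theorem and change time. This shows that in each unit interval, conditionally on the past, $R$ hits zero with probability bounded below. The bound follows by iteration.
\end{proof}

\begin{proposition}\label{prop:mix}
Let $\osc$ denote the oscillation over all $(\bm u,m)$ with given slow data $(\bm x,\mu)$. Then, uniformly in these data,
\[
\osc P_tF\le Ce^{-\lambda t}\|F\|_1 .
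\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:meet} under $\Prob^m$, with $h_t=h(S_tm)$ and the Brownian motion $W-\int h_tdt$. Then $Y$ and $Y'$ solve \eqref{eq:linear}, driven by $(B,W)$ and $(B',W)$ respectively. Both pairs are Brownian motions under $\Prob$, and the density $Z_t(m)$ does not change conditional laws given $W$. Hence
\begin{equation}\label{eq:forget1}
\E^m\|S_t\delta_{(x,y)}-S_t\delta_{(x,y')}\|^2_\TV\le4\,\Prob^m(Y_t\neq Y_t')\le Ce^{-\lambda t}.
\end{equation}
Let $m'$ also have slow marginal $\mu$. The positive and negative parts of $m-m'$ have the same slow marginal. So $m-m'$ equals $\frac12\|m-m'\|_\TV$ times an average of measures $\delta_{(x,y)}-\delta_{(x,y')}$. By Jensen's inequality,
\begin{equation}\label{eq:forget2}
\E^m\|S_tm-S_tm'\|_\TV^2\le Ce^{-\lambda t}\|m-m'\|^2_\TV .
\end{equation}
The relative entropy of $\Prob^m$ with respect to $\Prob^{m'}$ up to time $t$ is therefore bounded uniformly in $t$:
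\[
H=\frac12\E^m\int_0^t|h(S_{t'}m)-h(S_{t'}m')|^2dt'\le C\|m-m'\|_\TV^2\le4C.
\]
The Pinsker and Bretagnolle-Huber inequalities \cite[Lemmas 2.5 and 2.6]{Ts} give
\begin{equation}\label{eq:BH}
\tfrac12\|\Prob^m-\Prob^{m'}\|_\TV\le\min\big\{\sqrt{H/2},\,1-\tfrac12e^{-H}\big\}.
\end{equation}

For fixed slow data, let $\Lip F$ be the Lipschitz constant of $F$ in $m$ for $\|\cdot\|_\TV$, uniformly in $\bm y$. By \eqref{eq:girsanov},
\[
|P_tF(\bm u,m)-P_tF(\bm u',m')|\le\E^m|F_t(\bm u,m)-F_t(\bm u',m')|+\tfrac12\|\Prob^m-\Prob^{m'}\|_\TV\osc F .
\]
We insert \eqref{eq:forget1}--\eqref{eq:BH}, first for arbitrary $\bm y'$ and then for $\bm y'=\bm y$. This gives, with $p_0>0$ independent of $t$,
\begin{align*}
\osc P_tF&\le(1-p_0+Ce^{-\lambda t})\osc F+Ce^{-\lambda t}\Lip F,\\
\Lip P_tF&\le C\osc F+Ce^{-\lambda t}\Lip F .
\end{align*}
As $t\to\infty$, the matrix of these inequalities tends to a triangular matrix with eigenvalues $1-p_0$ and $0$. Fix $t$ for which its spectral radius is less than one, and iterate. Intermediate times are covered because $P_t$ does not increase $\osc$.
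\end{proof}

The next estimate includes derivatives in the conserved variables $\bm x$ and $\mu$. We take all moments under the tilted measure at the point where the derivative is evaluated. This avoids the exponentially large moments of $Z_t$.

\begin{proposition}\label{prop:growth}
If $F$ is smooth, then so is $P_tF$. For each $k$ there are $k'$ and $C$ such that
\[
\|P_tF\|_k\le C(1+t)^{k'}\|F\|_{k'} .
\]
\end{proposition}
\begin{proof}
We write $\partial$ for any mixed derivative of the kind appearing in Definition \ref{def:smooth}, and $j$ for its total order. By differentiation of SDEs with respect to parameters, the solution of \eqref{eq:linear} has all such derivatives in $(x,y,\mu)$. They are bounded and continuous in every $L^q(\Prob)$, locally uniformly in time.

Consequently, $S_tm$ and $S_t\delta_{u_i}$ have all derivatives in $(\bm u,m)$, with values in $L^q(\Prob;H^{-a}(E))$ for $a=a(j)$ large enough. By the chain rule (Appendix \ref{app:calculus}), we may differentiate $P_tF=\E[Z_tF_t]$ under the expectation. This proves smoothness, as well as all the bounds below for $t\le2$.

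\emph{Step 1: kernels over a unit time.} We claim that for $t\in[1,2]$ the kernel $p_{0,t}$ has a density, and that for all $q$ and $\partial$,
\begin{equation}\label{eq:unit}
\E\sup_{y,y'}|\partial p_{0,t}(x,\mu;y,y')|^{q}\le C .
\end{equation}
Let $\hat p(\ell)=\E[e^{i\ell\cdot Y_t}|W]$, and let $q$ be an integer. Take $2q$ solutions of \eqref{eq:linear} with the same $W$, with independent individual noises, and each with its own parameters. Together they form a uniformly elliptic diffusion on $(\T^n)^{2q}$. By conditional independence, $\E|\partial\hat p(\ell)|^{2q}$ is a Fourier coefficient, at the frequency $(\ell,-\ell,\dots,\ell,-\ell)$, of a parameter derivative of its transition density.

Such derivatives are bounded in every $C^a$ norm. Indeed, Duhamel's formula writes them as time integrals of products of semigroups and smooth differential operators. Each semigroup is bounded on every Sobolev space, and one of them runs for a time bounded below and so is infinitely smoothing. Thus $\E|\partial\hat p(\ell)|^{2q}$ decays faster than any power of $|\ell|$. Summing the Fourier series in $y'$ and using Sobolev embedding in $y$ proves \eqref{eq:unit}.

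\emph{Step 2: kernels over a long time.} Let $\xi\ge0$ be a function of the increments of $W$ on an interval $[t_1,t_2]$ of length at most two. Since $h$ is bounded, the conditional second moment of $Z_{t_2}/Z_{t_1}$ given the past is bounded. Hence
\begin{equation}\label{eq:block}
\E^m\xi\le C(\E\xi^2)^{1/2},
\end{equation}
with $C$ independent of $t_1$ and $m$.

Write $p_{0,t}$ as a product of $\lfloor t\rfloor$ kernels over intervals with lengths in $[1,2]$. By the Leibniz rule, $\partial p_{0,t}$ is a sum of at most $t^j$ products, and in each of them at most $j$ factors are differentiated. The other factors are Markov kernels, and so have norm one in the submultiplicative norm $\sup_y\int|p(y,y')|dy'$. By H\"older's inequality, \eqref{eq:unit} and \eqref{eq:block}, this norm of $\partial p_{0,t}$ is $O(t^j)$ in every $L^q(\Prob^m)$.

In the definitions of $S_tm$ and $S_t\delta_{u_i}$, a derivative acts on $p_{0,t}$, on $\delta_x$, or on the measure of integration. Therefore
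\begin{equation}\label{eq:poly}
\big(\E^m\|\partial(S_tm)\|^q_{H^{-a}}\big)^{1/q}+\big(\E^m\|\partial(S_t\delta_{u_i})\|^q_{H^{-a}}\big)^{1/q}\le C(1+t)^j .
\end{equation}

\emph{Step 3: the density.} By \eqref{eq:poly} and the chain rule, all derivatives of $F_t$ and of $h(S_tm)$ have $\Prob^m$-moments that grow polynomially in $t$. Under $\Prob^m$, the process $W$ is a Brownian motion plus a bounded drift. By the Burkholder-Davis-Gundy inequality, the moments of
\[
\partial\log Z_t=\int_0^t\partial[h(S_{t'}m)]\cdot dW_{t'}-\frac12\int_0^t\partial\big[|h(S_{t'}m)|^2\big]dt'
\]
also grow polynomially. Finally, $\partial(Z_tF_t)$ is $Z_t$ times a finite sum of terms, each the product of one derivative of $F_t$ and some derivatives of $\log Z_t$. Its expectation is thus a $\Prob^m$-expectation, and H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
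The frozen process conserves the slow data. So Proposition \ref{prop:mix} gives $\|P_{t+t'}F-P_tF\|_0\le Ce^{-\lambda t}\|F\|_1$ for $t'\in[0,1]$. By the interpolation inequality of Lemma \ref{lem:interp} and by Proposition \ref{prop:growth},
\[
\|P_{t+t'}F-P_tF\|_k\le Ce^{-\lambda t/2}(1+t)^{k'}\|F\|_{k'} .
\]
Hence $P_tF$ converges exponentially fast in every norm. The limit $\overline F$ is smooth, and by Proposition \ref{prop:mix} it depends only on the slow data.

Smooth functions are dense in the continuous functions on the compact state space. So $F\mapsto\overline F(\bm x,\mu)$ defines a probability measure, and it is the only invariant one with these slow data.

The integral defining $\Xi$ converges in every norm, and $P_t\Xi-\Xi=-\int_0^t(P_{t'}F-\overline F)dt'$. Differentiating at $t=0$ by It\^o's formula gives \eqref{eq:poisson}. The difference of two smooth solutions is invariant under $P_t$. It therefore equals its own average, which is zero.
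\end{proof}

\section{On the Cauchy Problem for the Limit}\label{sec:cauchy}

In this section we use only that the limiting coefficients are smooth and that $A$ and $K$ are positive semi-definite. Let $\mc H=H^{d+5}(\T^d;\R^d)$, which embeds in $C^4$. We identify a kernel $\phi(x)\psi(x')^\top$ with the operator $\langle\psi,\cdot\rangle_{\mc H}\phi$. Fourier expansion shows that a smooth kernel is of trace class on $\mc H$, with trace norm controlled by finitely many of its derivatives. Let $\mathsf S(\mu)$ be the nonnegative square root of the operator $K(\mu)=K(\cdot,\cdot,\mu)$. We define
\[
\Sigma(x,\mu)e=(\mathsf S(\mu)e)(x),\qquad e\in\mc H .
\]

The following lemma extends a classical fact \cite[Theorem 5.2.3]{SV} to the Hilbert-Schmidt norm. The choice of basis in its proof is the one used for the quantum Fisher information in \cite{BC}.

\begin{lemma}\label{lem:root}
We have $\|\mathsf S(\mu)-\mathsf S(\mu')\|_{HS}\le C\,\mathbb W_2(\mu,\mu')$. Moreover, $\Sigma$ and $A^{1/2}$ are Lipschitz in $(x,\mu)$, and so is $(A+\eta I)^{1/2}$, uniformly in $\eta\ge0$.
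\end{lemma}
\begin{proof}
Choose random variables with $\xi\sim\mu$, $\xi+\zeta\sim\mu'$ and $\E|\zeta|^2=\mathbb W_2(\mu,\mu')^2=:w^2$. For $\theta\in\R$ put $K_\theta=K(\Law(\xi+\theta\zeta))$. The kernel $\ddot K_\theta$ is $O(w^2)$ in every $C^a$ norm. So $|\langle e,\ddot K_\theta e\rangle|\le Cw^2\langle e,\Lambda e\rangle$, where $\Lambda=(1-\Delta)^{-d}$ is of trace class. A nonnegative function $\varphi$ on $\R$ satisfies $\dot\varphi^2\le2\varphi\sup|\ddot\varphi|$. Hence
\begin{equation}\label{eq:glaeser}
\langle e,\dot K_\theta e\rangle^2\le Cw^2\langle e,\Lambda e\rangle\langle e,K_\theta e\rangle .
\end{equation}

Compress $K_\theta$ to finitely many Fourier modes and add a small multiple of the identity. This preserves \eqref{eq:glaeser}, and we keep the same notation. Let $L$ be the symmetric solution of $KL+LK=2\dot K$. If $Le=le$, then $\langle e,\dot Ke\rangle=l\langle e,Ke\rangle$, and so $l^2\langle e,Ke\rangle\le Cw^2\langle e,\Lambda e\rangle$. Summing over an orthonormal eigenbasis of $L$ gives $\tr(KL^2)\le Cw^2\tr\Lambda$. In an eigenbasis of $K$, with eigenvalues $\kappa_p$,
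\[
\Big\|\frac d{d\theta}K_\theta^{1/2}\Big\|^2_{HS}=\sum_{p,q}\frac{\dot K_{pq}^2}{(\sqrt{\kappa_p}+\sqrt{\kappa_q})^2}\le\sum_{p,q}\frac{\dot K_{pq}^2}{\kappa_p+\kappa_q}=\frac12\tr(KL^2)\le Cw^2 .
\]
Integrate over $\theta\in[0,1]$ and remove the approximations. This is allowed because the square root is continuous in operator norm and the Hilbert-Schmidt norm is lower semicontinuous.

The claim for $\Sigma$ follows from $\mc H\subset C^1$. For $A+\eta I$ we use the same argument, with $\Lambda=I$ on $\R^d$ and with $x$ also moving along a line.
\end{proof}

Fix $\vartheta\in[0,\vartheta_0]$. On $(\T^d)^N$ consider the operator $\mc A=\Gamma\cdot D+\frac12\mathsf C:D^2$, where
\[
\Gamma_i=(\bar\gamma+\vartheta\overline{\gamma^\sharp})(x_i,\mu^N),\qquad\mathsf C_{ij}=\mathbf 1_{i=j}\big(A(x_i,\mu^N)+N^{-1}I\big)+K(x_i,x_j,\mu^N).
\]
The term $N^{-1}I$ makes $\mc A$ elliptic. So the Cauchy problem
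\begin{equation}\label{eq:cauchy}
\partial_tV_t=\mc AV_t,\qquad V_0(\bm x)=G(\mu^N)
\end{equation}
has a smooth solution. Let $[V]$ be the least constant such that $|V|\le[V]$ and
\begin{equation}\label{eq:norm}
|D^kV(\bm x)[v^1,\dots,v^k]|\le[V]\prod_{l=1}^k|v^l|_{8/j_l}
\end{equation}
for all positive integers $j_1,\dots,j_k$ with $j_1+\dots+j_k\le4$. We call $j_l$ the weight of the direction $v^l$. H\"older's inequality gives $[V_0]\le C\|G\|_4$.

\begin{proposition}\label{prop:oleinik}
For all $N$ we have $\sup_{t\le T}[V_t]\le C(T,\vartheta_0)\|G\|_4$.
\end{proposition}
\begin{proof}
We apply the maximum principle on a space of polynomial curves. For $\xi=(\xi^0,\dots,\xi^4)\in(\T^d)^N\times(\R^{dN})^4$, let $\bm x(\theta)=\sum_j\xi^j\theta^j$, and let $\mu(\theta)$ be its empirical measure. We write $\varphi^{(j)}$ for the $j$th Taylor coefficient at $\theta=0$ of a function $\varphi(\theta)$. Set
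\[
J_l(t,\xi)=\{V_t(\bm x(\theta))\}^{(l)},\qquad\rho(\xi)=1+\sum_{j=1}^4|\xi^j|_{8/j}^{8/j},\qquad M(t)=\max_{0\le l\le4}\sup_\xi\frac{|J_l(t,\xi)|}{\rho(\xi)} .
\]
The function $\rho$ is $C^2$. The function $J_l$ is a polynomial in $\xi^1,\dots,\xi^4$. Its part of degree $k_j$ in each $\xi^j$, where $\sum jk_j=l$, is
\[
\frac{D^{k_1+\dots+k_4}V_t\,[(\xi^1)^{\otimes k_1},\dots,(\xi^4)^{\otimes k_4}]}{k_1!\cdots k_4!}.
\]
Thus $|J_l|\le C[V_t]\rho^{l/8}$, and the supremum defining $M$ is attained. Conversely, separating these parts and polarizing gives $[V_t]\le CM(t)$. Both constants are absolute. It therefore suffices to prove that $M'\le CM$ almost everywhere.

\emph{Step 1: linearized square roots.} Fix $\xi$, and put $w_i=\rho^{1/8}+\sum_{j=1}^4|\xi^j_i|^{1/j}$, so that $|w|_8\le C\rho^{1/8}$. For smooth $F$ and $j\le4$, the chain rule and H\"older's inequality give
\begin{equation}\label{eq:jets}
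|F(x_i(\theta),\mu(\theta))^{(j)}|\le Cw_i^j,\qquad\sup_x|F(x,\mu(\theta))^{(j)}|\le C\rho^{j/8}.
\end{equation}
Let $\mathsf S=\mathsf S(\mu(0))$, and let $\dot{\mathsf S}$ be a weak limit point of $(\mathsf S(\mu(\theta))-\mathsf S)/\theta$ as $\theta\to0$. Define $\mathsf S_i$ and $\dot{\mathsf S}_i$ in the same way from the square root of $A(x_i(\theta),\mu(\theta))+N^{-1}I$. By Lemma \ref{lem:root}, $\|\dot{\mathsf S}\|_{HS}\le C\rho^{1/8}$ and $|\dot{\mathsf S}_i|\le Cw_i$. The remainders
\[
\mathsf r(\theta)=K(\mu(\theta))-(\mathsf S+\theta\dot{\mathsf S})^2,\qquad\mathsf r_i(\theta)=A(x_i(\theta),\mu(\theta))+N^{-1}I-(\mathsf S_i+\theta\dot{\mathsf S}_i)^2
\]
are $O(\theta^2)$. For $2\le j\le4$, the trace norm of $\mathsf r^{(j)}$ is at most $C\rho^{j/8}$, and $|\mathsf r_i^{(j)}|\le Cw_i^j$.

Let $\varsigma_\ell(\theta)\in\R^{dN}$ run through two families of vectors. The first consists of the columns of the block diagonal matrix with blocks $\mathsf S_i+\theta\dot{\mathsf S}_i$. The second consists of the vectors $\big(((\mathsf S+\theta\dot{\mathsf S})e)(x_i(\theta))\big)_{i}$, with $e$ in an orthonormal basis of $\mc H$. Then $R(\theta)=\mathsf C(\bm x(\theta))-\sum_\ell\varsigma_\ell(\theta)^{\otimes2}$ has blocks
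\[
R_{ii'}(\theta)=\mathbf 1_{i=i'}\mathsf r_i(\theta)+\mathsf r(\theta)\big(x_i(\theta),x_{i'}(\theta)\big).
\]

\emph{Step 2: an operator on curves.} With its coefficients frozen at $\xi$, define the degenerate elliptic operator
\[
\hat{\mc A}=\sum_{j=0}^4\Gamma(\bm x(\theta))^{(j)}\cdot\partial_{\xi^j}+\frac12\sum_\ell\Big(\sum_{j=0}^4\varsigma_\ell^{(j)}\cdot\partial_{\xi^j}\Big)^2 .
\]
By \eqref{eq:jets} and $\mc H\subset C^4$, we have $|\Gamma_i^{(j)}|\le Cw_i^j$ and $\sum_\ell|\varsigma^{(j)}_{\ell,i}|^2\le Cw_i^{2j}$. Hence
\begin{equation}\label{eq:lyap}
|\hat{\mc A}\rho|\le\frac CN\sum_iw_i^8\le C\rho .
\end{equation}
Differentiating $J_l$ in $\xi$ and using \eqref{eq:cauchy}, we find that at the point $\xi$,
\begin{equation}\label{eq:defect}
(\partial_t-\hat{\mc A})J_l=\frac12\sum_{j=2}^lR^{(j)}:\{D^2V_t(\bm x(\theta))\}^{(l-j)} .
\end{equation}

We claim that $R^{(j)}$ is a mixture, with total mass at most $C$, of matrices $v\otimes v'$ such that
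\[
|v_i|\le w_i^p,\qquad|v'_i|\le w_i^{j-p}\qquad\text{for some }1\le p\le j-1 .
\]
For the diagonal part, take independent random signs $\zeta_i$, and put $v_i=\zeta_iw_ie$ and $v_i'=\zeta_i\mathsf r_i^{(j)}e/w_i$. Then average over the signs and sum over an orthonormal basis $e$ of $\R^d$.

For the other part, expand each $\mathsf r^{(j_0)}$, $j_0\ge2$, in its spectral decomposition on $\mc H$. This produces rank one matrices whose two factors are bounded by $Cw_i^{j_1}$ and $Cw_i^{j_2}$, where $j_0+j_1+j_2=j$. Their total mass is at most $C\rho^{j_0/8}$. Since $\rho^{1/8}\le w_i$, we can move one power of $\rho^{1/8}$ into the first factor and the remaining $j_0-1$ powers into the second. This proves the claim.

By the claim, the right side of \eqref{eq:defect} involves only derivatives of $V_t$ in directions of total weight $l\le4$. So \eqref{eq:norm} gives
\begin{equation}\label{eq:defect2}
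|(\partial_t-\hat{\mc A})J_l|\le C[V_t]\rho^{l/8}\le CM(t)\rho .
\end{equation}

\emph{Step 3: conclusion.} The function $M$ is locally Lipschitz. Let $t$ be a point where it is differentiable, and choose $l$, $\xi$ and a sign such that $\pm J_l(t,\xi)=M(t)\rho(\xi)$. Then $\pm J_l-M\rho$ has a maximum at $(t,\xi)$. So $M'\rho=\pm\partial_tJ_l$ and $\pm\hat{\mc A}J_l\le M\hat{\mc A}\rho$ at this point. Together with \eqref{eq:lyap} and \eqref{eq:defect2}, this gives $M'\le CM$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:particles}}\label{sec:proof}

Fix $t_0\le T$ and $\vartheta\in[0,\vartheta_0]$, and normalize $\|G\|_4=1$. Let $V(t,\bm x)=V_{t_0-t}(\bm x)$, so that $\partial_tV=-\mc AV$. Constants may now depend on $T$ and $\vartheta_0$. By Proposition \ref{prop:oleinik},
\begin{equation}\label{eq:Vbound}
|D^kV[v^1,\dots,v^k]|\le C|v^1|_8\cdots|v^k|_8,\qquad 0\le k\le4 .
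\end{equation}
For smooth vector or matrix valued $F$, define the following functions of $(t,\bm u)$:
\begin{gather*}
Q_1[F]=\sum_iF(u_i,m^N)\cdot\partial_{x_i}V,\qquad Q_2[F]=\sum_iF(u_i,m^N):\partial_{x_i}^2V,\\
Q_3[F]=\sum_{i\ne j}F(u_i,u_j,m^N):\partial_{x_i}\partial_{x_j}V .
\end{gather*}

\begin{lemma}\label{lem:Q}
Let $Q$ be one of $Q_1,Q_2,Q_3$. There is an integer $a$, depending only on $d$ and $n$, such that $|Q[F]|\le C\|F(\cdot,m^N)\|_{C^a}$. Moreover, with derivatives taken in $\bm u$,
\[
|DQ[F][v]|\le C_F|v|_{16},\qquad|D^2Q[F][v,v']|\le C_F|v|_{16}|v'|_{16},\qquad|\partial_tQ[F]|\le C_F .
\]
\end{lemma}
\begin{proof}
We have $Q_1[F]=DV[(F(u_i,m^N))_i]$. With independent random signs $\zeta_i$ and the standard basis $(e_p)$ of $\R^d$,
\[
Q_2[F]=\sum_p\E_\zeta\,D^2V\big[(\zeta_ie_p)_i,(\zeta_iF(u_i,m^N)^\top e_p)_i\big].
\]
Adding the terms $i=j$ to $Q_3[F]$ changes it by an expression of type $Q_2$. Expanding $F$ in the trigonometric basis $(\phi_\ell)$ of $L^2(E;\R^d)$, the full sum is
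\[
\sum_{\ell,\ell'}\hat F_{\ell\ell'}(m^N)\,D^2V\big[(\phi_\ell(u_i))_i,(\phi_{\ell'}(u_i))_i\big].
\]
Its coefficients decay rapidly in every norm $\|\cdot\|_k$. These formulas give the first bound, and they use only $DV$ and $D^2V$ on vectors with bounded blocks.

The first derivative of $F(u_i,m^N)$ along $v$ is $O(|v_i|+|v|_2)$. Its second derivative along $v,v'$ is $O((|v_i|+|v|_2)(|v'_i|+|v'|_2))$. The product rule, \eqref{eq:Vbound} and H\"older's inequality now give the bounds on $DQ$ and $D^2Q$.

Finally, $\mc AV$ is itself a sum of terms of the types $Q_1,Q_2,Q_3$. So its first two derivatives are bounded on vectors with bounded blocks. The first bound, with $-\mc AV$ in place of $V$, then controls $\partial_tQ[F]$.
\end{proof}

We will use the following observation twice. A second order term $M:D^2H$, in which $M$ is a covariance or a cross-covariance matrix, can be written as $\E_\zeta D^2H[\zeta,\zeta']$ for centered Gaussian vectors $\zeta,\zeta'$. Whatever the correlations between the blocks,
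\begin{equation}\label{eq:gauss}
\E_\zeta|\zeta|_{16}^2\le C\max_i\E_\zeta|\zeta_i|^2 .
\end{equation}
Write $\bm U=(\bm X,\bm Y)$ for the particle system.

\begin{proposition}\label{prop:average}
For smooth $F$ and $Q\in\{Q_1,Q_2,Q_3\}$,
\[
\Big|\E\int_0^{t_0}Q[F-\overline F](t,\bm U_t)\,dt\Big|\le C_F\Big(\eps+\frac1N\Big).
\]
\end{proposition}
\begin{proof}
Let $\Xi$ solve \eqref{eq:poisson}, with two tagged particles if $Q=Q_3$ and one otherwise. The operator $\mc G^N_0$ differentiates only in $\bm y$, and $V$ does not depend on $\bm y$. So by \eqref{eq:empirical} and Lemma \ref{lem:Q},
\[
\mc G^N_0Q[\Xi]=Q[\mc G_0\Xi+N^{-1}\mc R_0\Xi]=-Q[F-\overline F]+O(N^{-1}).
\]
Lemma \ref{lem:Q} and \eqref{eq:gauss} show that $Q[\Xi]$, $\partial_tQ[\Xi]$, $\mc G^N_1Q[\Xi]$ and $\mc G^N_2Q[\Xi]$ are bounded uniformly in $N$. The claim follows by applying It\^o's formula to $\eps^2Q[\Xi](t,\bm U_t)$ and taking expectations.
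\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}]
Put
\[
\mathsf e=\eps+N^{-1/2}+\sup_{i,\bm x}\big|\eps^{-1}\bar b_i^N(\bm x)-\vartheta\,\overline{\gamma^\sharp}(x_i,\mu^N)\big| .
\]
We will show that
\begin{equation}\label{eq:goal}
|\E G(\mu^{\eps,N}_{t_0})-\E G(\mu^\vartheta_{t_0})|\le C\mathsf e .
\end{equation}

\emph{Step 1: the corrected process.} Let $\Phi^N_i$ be the correctors of Proposition \ref{prop:corrector}, and put $\tilde X^i=X^i+\eps\Phi^N_i(\bm U)$. By that proposition, It\^o's formula and \eqref{eq:empirical},
\[
d\tilde X^i=\big[\eps^{-1}\bar b^N_i(\bm X)+\gamma+O(\eps+N^{-1})\big]dt+s\,dB^i+s^0\,dW+dM^i,
\]
where $\gamma,s,s^0$ are evaluated at $(U^i,m^{\eps,N})$. The martingale $M^i$ consists of
\[
\frac1N\sum_j\int\partial_m^y\Phi(U^i,m^{\eps,N})[U^j]\,\tau(U^j,\mu^{\eps,N})\,dB^j
\]
and of terms whose coefficients have norm $O(\eps+N^{-1})$. Thus $\tr\,d\langle M^i\rangle/dt\le C(\eps^2+N^{-1})$.

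Apply It\^o's formula to $V(t,\tilde{\bm X}_t)$. By \eqref{eq:Vbound} and \eqref{eq:gauss}, dropping the $M^i$ from the second order term costs $O(\eps+N^{-1/2})$. Replacing the drift by $\gamma+\vartheta\overline{\gamma^\sharp}$ costs $O(\mathsf e)$. Since $\max_i|\tilde X^i-X^i|\le C\eps$, replacing $\tilde{\bm X}$ by $\bm X$ in $V$, $DV$, $D^2V$ and $\mc AV$ costs $O(\eps)$, by \eqref{eq:Vbound} and Lemma \ref{lem:Q}. The term $N^{-1}I$ in $\mc A$ contributes $O(N^{-1})$.

Let $F_2=ss^\top+s^0(s^0)^\top$ and $F_3(u,u',m)=s^0(u,m)s^0(u',m)^\top$. By \eqref{eq:coeff}, we are left with
\[
\E G(\mu^{\eps,N}_{t_0})-\E V(0,\bm X_0)=\E\int_0^{t_0}\Big(Q_1[\gamma-\bar\gamma]+\frac12Q_2[F_2-\overline{F_2}]+\frac12Q_3[F_3-\overline{F_3}]\Big)dt+O(\mathsf e).
\]
The right side is $O(\mathsf e)$ by Proposition \ref{prop:average}.

\emph{Step 2: the limit equation.} Let $\hat X^1,\dots,\hat X^N$ solve the equation defining $\mu^\vartheta$, with the same common noise and with independent initial data and individual noises. Let $\hat\mu_t$ be their empirical measure. Given the common noise, they are independent with law $\mu^\vartheta_t$. Summing over Fourier modes gives
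\[
\E\|\hat\mu_t-\mu^\vartheta_t\|^2_{H^{-d}}\le C/N .
\]
The drift and the covariance of $\hat{\bm X}$ are $\Gamma$ and $\mathsf C$, except that $\mu^\vartheta_t$ takes the place of $\hat\mu_t$ and the term $N^{-1}I$ is absent. A smooth function $F$ satisfies $\|F(\cdot,\mu)-F(\cdot,\mu')\|_{C^a}\le C\|\mu-\mu'\|_{H^{-d}}$. So It\^o's formula and the first bound of Lemma \ref{lem:Q} give
\[
|\E G(\hat\mu_{t_0})-\E V(0,\hat{\bm X}_0)|\le CN^{-1/2}.
\]

We also have $|\E G(\hat\mu_{t_0})-\E G(\mu^\vartheta_{t_0})|\le C\|G\|_2/N$. To see this, condition on the common noise, and replace the $N$ atoms of $\hat\mu_{t_0}$ by $\mu^\vartheta_{t_0}$ one at a time. At each step the first order Taylor term has mean zero, and the remainder is $O(\|G\|_2N^{-2})$.

Since $\hat{\bm X}_0$ and $\bm X_0$ have the same law, \eqref{eq:goal} follows. Taking $\vartheta=0$ gives the estimate in (i). The expansion \eqref{eq:bias} gives $\Delta_N\le C/N$. It also gives (ii), because for $\vartheta=1/(N\eps)$ the last term of $\mathsf e$ is $O(\vartheta/N)$.
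\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eps$ and $t$. Let $N\to\infty$ in Theorem \ref{thm:particles}(i), and use Remark \ref{rem:wellposed}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

We have shown that fully-coupled systems which interact through the law of the fast component homogenize at the optimal rate at any interaction strength, provided that a common noise acts in the directions of the interaction. The joint limit of the particle system is then decided by its centering bias.

Several restrictions remain. We have worked with smooth coefficients on tori, and compactness is used both in the coupling and in the Fourier expansions. The diffusion coefficients of the fast motion may depend on the slow law but not on the fast law, since the change of measure acts only on drifts. We do not claim that the term $N^{-1/2}$ in Theorem \ref{thm:particles} is optimal. Finally, the constants depend on the amplitude of the common noise, and Example \ref{ex:vicsek} shows that the conclusion can fail when it vanishes. It would be interesting to determine the behavior of $\bar\gamma$, $A$ and $K$ for small amplitude beyond a phase transition.

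\appendix
\section{Regularity of the Poisson Equation for $N$ Particles}\label{app:poisson}

Assume \ref{A1}--\ref{A3}. For smooth $H$ on $E^N$, let $\mc SH$ be the solution of
\[
\mc G_0^N\mc SH=-\big(H-\pi^N_{\bm x}(H)\big),\qquad\mc SH(\bm x,0)=0 .
\]
For fixed $N$ it is smooth in $(\bm x,\bm y)$, by elliptic theory. We need only a crude bound on its growth in $N$.

\begin{lemma}\label{lem:crude}
There is an integer $p$ such that $\|\mc SH\|_{C^2(E^N)}\le CN^p\|H\|_{C^4(E^N)}$ for all $N$.
\end{lemma}
\begin{proof}
The exponent $p$ may increase during the proof.

\emph{The supremum norm.} Fix $\bm x$, and let $\bm Y$ be the diffusion generated by $\mc G_0^N$, started at $\bm y$. Let $m^N_t$ be the empirical measure of $(\bm x,\bm Y_t)$. Apply Lemma \ref{lem:meet} to each particle, with $h_t=h(m^N_t)$. This gives a process $\bm Y'$ started at $\bm y'$, with empirical measure $m'_t$, such that
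\[
\Prob(\bm Y_t\ne\bm Y'_t)\le CNe^{-\lambda t},\qquad\E\int_0^\infty|h(m^N_t)-h(m'_t)|^2dt\le C .
\]
The second bound holds because $\|m^N_t-m'_t\|_\TV$ is at most twice the fraction of pairs that have not met.

The process $\bm Y'$ solves the frozen particle system driven by the reflected individual noises and by $W+\int(h(m^N_t)-h(m'_t))dt$. By Girsanov's theorem and the second bound, the joint law of these drivers has relative entropy at most $C$ with respect to Wiener measure. By the Bretagnolle-Huber inequality, the time $t$ laws of the diffusions started at $\bm y$ and $\bm y'$ therefore differ on any set by at most $1-\frac12e^{-C}+CNe^{-\lambda t}$. So the semigroup contracts oscillations by a fixed factor in time $C\log(2N)$, and
\[
\sup|\mc SH|\le C\log(2N)\sup|H| .
\]

\emph{Derivatives in $\bm y$.} We use Bernstein's method. Let $\Psi=\mc SH$, $k\le4$ and $\theta\in(0,1)$. With Euclidean norms and $\nabla=\nabla_{\bm y}$, put
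\[
w=\sum_{j=0}^k\theta^j|\nabla^j\Psi|^2,\qquad I=\sum_{j=0}^k\theta^j|\nabla^{j+1}\Psi|^2 .
\]
The commutator $[\mc G_0^N,\nabla^j]\Psi$ vanishes for $j=0$. For $j\ge1$ it is bounded by $CN^p\sum_{l=1}^{j+1}|\nabla^l\Psi|$, and for these $j$ and $l$ we have $\theta^j|\nabla^j\Psi||\nabla^l\Psi|\le\theta^{1/2}I$. Hence, by \ref{A2},
\[
\mc G_0^Nw\ge(2a_0-CN^p\theta^{1/2})I-CN^pw^{1/2}\|H\|_{C^k_{\bm y}} .
\]
Choose $\theta$ to be a small multiple of $N^{-2p}$. At a maximum point of $w$ we obtain $I\le CN^pw^{1/2}\|H\|_{C^k_{\bm y}}$. Since $w\le\Psi^2+\theta I$, it follows, with a larger $p$, that $\|\mc SH\|_{C^k_{\bm y}}\le CN^p\|H\|_{C^k_{\bm y}}$.

\emph{Derivatives in $\bm x$.} Differentiating the equation gives $\partial_{\bm x}\mc SH=\mc S\big(\partial_{\bm x}H+(\partial_{\bm x}\mc G_0^N)\mc SH\big)$. Each use of this identity costs two derivatives in $\bm y$ and a power of $N$. Using it twice completes the proof.
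\end{proof}

Let $F(u,m)$ be smooth and let $\Xi$ solve \eqref{eq:poisson}. Integrating $\mc G_0^N[\Xi(u_i,m^N)]$ against $\pi^N_{\bm x}$ and using \eqref{eq:empirical}, we get
\begin{equation}\label{eq:piN}
\int F(u_i,m^N)\,\pi^N_{\bm x}(d\bm y)=\overline F(x_i,\mu^N)+O(N^{-1}).
\end{equation}

\begin{proposition}\label{prop:corrector}
Assume also \ref{A4}. There are smooth functions $\Phi^N_i=\Phi(u_i,m^N)+N^{-1}\Theta^N_i$ on $E^N$ such that
\[
\mc G_0^N\Phi_i^N=-b(u_i,m^N)+\bar b^N_i(\bm x).
\]
The sum of the absolute values of $\Theta^N_i$ and of all its partial derivatives of orders one and two is bounded uniformly in $N$. Moreover,
\begin{equation}\label{eq:bias}
\bar b_i^N(\bm x)=N^{-1}\,\overline{\gamma^\sharp}(x_i,\mu^N)+O(N^{-2}).
\end{equation}
\end{proposition}
\begin{proof}
Put $\Phi_0=\Phi$, and let $\Phi_{j+1}$ solve \eqref{eq:poisson} with $F=\mc R_0\Phi_j$. We evaluate these functions at $(u_i,m^N)$. With $p$ from Lemma \ref{lem:crude} and $J=p+2$, define
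\[
\Phi^N_i=\sum_{j=0}^JN^{-j}\Phi_j+N^{-J-1}\mc S(\mc R_0\Phi_J).
\]
By \eqref{eq:empirical} the sum telescopes, and
\[
\mc G_0^N\Phi^N_i=-b+\sum_{j=0}^{J-1}N^{-j-1}\,\overline{\mc R_0\Phi_j}+N^{-J-1}\pi^N_{\bm x}(\mc R_0\Phi_J).
\]
The terms after $-b$ depend only on $\bm x$. Integration against $\pi^N_{\bm x}$ shows that their sum is $\bar b_i^N$. This proves both the equation and \eqref{eq:bias}.

Each $\Phi_j(u_i,m^N)$ satisfies the required summed bound, by \eqref{eq:chain}. The last term of $\Phi^N_i$ has $O(N^2)$ partial derivatives of order at most two, and each of them is $O(N^{-3})$ by Lemma \ref{lem:crude}.
\end{proof}

\section{Calculus for Smooth Functions of Measures}\label{app:calculus}

If $F$ is smooth, then $\delta^jF(z,m;\cdot)$ defines a bounded $j$-linear form on $H^{-a}(E)$ for every $a$, uniformly in $(z,m)$. Taylor's formula along segments shows that, for $a>(d+n)/2$, the function $F$ is infinitely differentiable on the convex set $\mc P(E)\subset H^{-a}(E)$. This justifies the chain rule in Proposition \ref{prop:growth}. For large $a$ the conditional law is a semimartingale in $H^{-a}(E)$. So the same fact yields It\^o's formula with the generator $\mc G$; compare \cite[Vol.~II, Section 4.3]{CD}.

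For distinct indices $i_1,\dots,i_r$, let $F^N(\bm u)=F(u_{i_1},\dots,u_{i_r},m^N)$. Then
\begin{equation}\label{eq:chain}
\partial_{u_j}F^N=\sum_{l=1}^r\mathbf 1_{j=i_l}\,\partial_lF+\frac1N\partial_mF[u_j].
\end{equation}
The generator of the particle system is
\[
\sum_j\big[\mathsf b(u_j)\cdot\partial_{u_j}+\mathsf a(u_j):\partial^2_{u_j}\big]+\sum_{j,j'}\mathsf k(u_j,u_{j'}):\partial_{u_j}\partial_{u_{j'}} .
\]
Applying \eqref{eq:chain} twice and collecting powers of $\eps$, we obtain the exact identities
\begin{equation}\label{eq:empirical}
\mc G^N_lF^N=\big(\mc G_lF+N^{-1}\mc R_lF\big)^N,\qquad l=0,1,2 .
\end{equation}

\begin{lemma}\label{lem:interp}
Every smooth $F$ satisfies $\|F\|_k\le C_k\|F\|_0^{1/2}\|F\|_{4k}^{1/2}$.
\end{lemma}
\begin{proof}
Fix $m$ and $j\le k$, and put $v_0=0$. For $\alpha\in[0,\frac1{j+1}]^{j+1}$ define
\[
\varphi(z,v_1,\dots,v_j,\alpha)=F\Big(z,m+\sum_{i=0}^j\alpha_i(\delta_{v_i}-m)\Big).
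\]
By the chain rule, $\|\varphi\|_{C^l}\le C\|F\|_l$ for each $l$, uniformly in $m$. Also,
\[
\delta^jF(z,m;v_1,\dots,v_j)=\prod_{i=1}^j(\partial_{\alpha_i}-\partial_{\alpha_0})\,\varphi\,\Big|_{\alpha=0}.
\]
The lemma now follows from the Landau-Kolmogorov inequality $\|\varphi\|_{C^{2k}}\le C\|\varphi\|_{C^0}^{1/2}\|\varphi\|_{C^{4k}}^{1/2}$ on the product of a torus and a cube.
\end{proof}

\end{document}
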